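\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\G}{{\mathbf G}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\Gbar}{{\overline{G}}}
\newcommand{\Fbar}{{\overline{F}}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\Obar}{{\overline{\OO}}}
\newcommand{\Bbar}{{\overline{\BB}}}
\newcommand{\Dbar}{{\overline{\DD}}}
\newcommand{\Ebar}{{\overline{\EE}}}
\newcommand{\Lbar}{{\overline{\LL}}}
\newcommand{\Nbar}{{\overline{\NN}}}
\newcommand{\Pbar}{{\overline{\mathcal P}}}
\newcommand{\Lambar}{{\overline{\Lambda}}}
\newcommand{\hh}{{\hat h}}
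\newcommand{\bh}{{\mathbf h}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Fal}{{\operatorname{Fal}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\begin{document}

\title{Mordell-Lang plus Bogomolov in families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In~\cite{poonen}, Poonen combined the Mordell-Lang and Bogomolov conjectures
for an almost split semiabelian variety $G$. His theorem concerns the
{\em almost division points} of $G$, those that differ from the division group
of a finitely generated group by a point of small height. It says that they can
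be Zariski dense in a subvariety only if the subvariety is a coset.
R\'emond~\cite{remond} extended this to all semiabelian varieties.

In this paper we replace the subvariety by an arbitrary family of projective
varieties $X_y$, with parameter $y \in G$. In each fiber, the points of height
bounded away from the essential minimum from below lie in a proper closed
subset. In general the union of these subsets is dense in the total space. We
prove that it is not dense when $y$ is restricted to almost division points.
There is no hypothesis on $G$ or on the family, and the height threshold is
optimal up to $\epsilon$.

The family of translates of a fixed subvariety gives back the theorems of
Poonen and R\'emond. A family inside an abelian scheme gives a relative
Bogomolov theorem. The proof does not use the Mordell-Lang conjecture. It rests
on a form of Vojta's method, and it is not effective.

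The result is stated in Section~\ref{statement}, after a review of heights and
of earlier work.

\section{Heights}
\label{heights}

Varieties are irreducible. The symbol $\sum_v$ denotes a sum over the places of
a number field $k$ containing the data, with weights $[k_v:\Q_v]/[k:\Q]$. Let
$h$ be the Weil height on $\PP^N(\Qbar)$, and let $h_2$ be the variant using
the Euclidean norm at infinite places. The height of a polynomial is that of
its coefficient vector, and the height of a linear subspace is that of its
Pl\"ucker vector.

We use adelic line bundles~\cite{zhangadelic,yuanzhang}, written additively.
Let $\Obar$ and $\Dbar$ be $\OO(1)$ with the metrics that give $h$ and $h_2$.
Given vectors $w_v \in \R^{N+1}$, almost all zero, define $\Obar_w$ and its
height $h_w$ by replacing $\max_j |x_j|_v$ with $\max_j |x_j|_v e^{w_{v,j}}$.
We call $\Ebar$ {\em nef} if it is semipositive and all points have height
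$\ge 0$. For $c \in \R$, we write $\Ebar+c$ for $\Ebar$ rescaled so that
heights increase by $c$.

The {\em essential minimum} $\mu_\Ebar(W)$ of a nonempty closed set $W$ is the
infimum of the $c$ for which the points of height $\le c$ are dense in $W$. If
$\EE$ is ample and $W$ is an effective $d$-cycle, put
$$h_\Ebar(W):=\frac{\Ebar^{d+1}\cdot W}{(d+1)\,\EE^d \cdot W}.$$
We omit the subscript when $\Ebar=\Obar$. The following facts are known; in
(A)--(D), $W$ is a projective variety of dimension $d$.

\begin{itemize}
\item[(A)] (Zhang~\cite{zhangadelic}.) If $\Ebar$ is semipositive and $\EE$ is
ample, then
$$\mu_\Ebar(W) \ge h_\Ebar(W) \ge
\frac{\mu_\Ebar(W)+d\inf_{x} h_\Ebar(x)}{d+1}.$$
\item[(B)] (Yuan~\cite{yuan}; see also~\cite{yuanzhang}.) If $\Ebar,\Nbar$ are
nef and $\Ebar^{d+1}>(d+1)\Ebar^d\Nbar$, then $h_\Ebar \ge h_\Nbar$ on a dense
open set.
\item[(C)] (Balla\"y~\cite{ballay}.) If $W$ is normal, $\Ebar$ is semipositive
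and $\EE$ is big, then $\Ebar-\mu_\Ebar(W)$ is pseudo-effective. Hence
$\Nbar^d\Ebar \ge \mu_\Ebar(W)\NN^d$ for all nef $\Nbar$.
\item[(D)] Intersection numbers of nef bundles are $\ge 0$. They do not
decrease if a factor is replaced by a larger nef bundle, that is, by one whose
difference with it is effective.
\item[(E)] (Absolute Siegel lemma~\cite[Lemme~4.7]{dptori}.) A subspace
$V \subseteq \Qbar^p$ of dimension $r$ has a basis with
$\sum h_2(v_j) \le h_2(V)+r\log r$. Also $h_2(V)$ is at most the sum of the
heights $h_2$ of independent equations defining $V$.
\item[(F)] (See~\cite{bgs,dptori}.) Let $W \subseteq \PP^N$ be an effective
$d$-cycle of degree $\Delta$, with Chow form $\sum c_\alpha u^\alpha$ in
variables $u_{ij}$ ($0 \le i \le d$, $0 \le j \le N$). Give $u_{ij}$ the weight
$w_{v,j}$, and let $\alpha\cdot w_v$ be the weight of $u^\alpha$. Then
$$\Obar_w^{d+1}\cdot W=\sum_v \max_\alpha(\log|c_\alpha|_v+\alpha\cdot w_v)
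+O_d(\Delta\log(N+1)).$$
\end{itemize}

For the rest of the paper, $G$ is a semiabelian variety over $\Qbar$, an
extension of an abelian variety $A$ by $\G_m^\tau$. We fix a finitely generated
subgroup $\Gamma \subset G(\Qbar)$, its division group $\Gamma'$, and a number
field $k$ over which $G$ and the points of $\Gamma$ are defined. For the
following, see~\cite{chambertloir,kuhne,vojtasemi}.

Let $\pi:\Gbar \to A$ be the $(\PP^1)^\tau$-bundle compactifying $G$;
translations extend to it. Let $\LL_0$ be the line bundle of the boundary, and
let $\LL_1=\pi^*\MM$, where $\MM$ is a high power of a symmetric ample bundle.
Then $\LL:=\LL_0+\LL_1$ is very ample. The canonical metrics on $\LL_0$ and
$\LL_1$ are semipositive, and give a height $\hh=\hh_0+\hh_1$. Here
$\hh_1(y)=\langle \pi y,\pi y\rangle$ for the N\'eron-Tate pairing of $\MM$.
There are homomorphisms $\lambda_v:G(\overline{k}_v) \to \R^\tau$ such that
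$\|\lambda_v\|_1$ is the Green function of the boundary. For each
$u \in \{-1,0,1\}^\tau$ there are an algebraically trivial bundle
$\mathcal Q_u$ on $A$ and a section $\chi_u$ of $\LL_0+\pi^*\mathcal Q_u$ whose
canonical norm on $G$ is $\exp(u\cdot\lambda_v-\|\lambda_v\|_1)$.

A superscript $\gamma$ will denote pullback under translation by $-\gamma$. We
need two consequences of this description.
\begin{itemize}
\item[(G)] The $\chi_u$ have norm $\le 1$ and no common zero, so
$\hh_0 \ge -c\,\hh_1^{1/2}$ on $\Gbar$ for some $c$. Hence
$C\Lbar+C^3\Lbar_1+c^2/C$ is nef for every $C \ge 1$.
\item[(H)] The products of the $\chi_u$ with bases of
$H^0(A,\MM-\mathcal Q_u)$ form a basis of $H^0(\Gbar,\LL)$. In these
coordinates $\Lbar_0^\gamma+\Lbar_1$ equals $\Obar_w$, with weights
$-u\cdot\lambda_v(\gamma)$, up to a change of metric bounded independently of
$\gamma$.
\end{itemize}

\section{Earlier results}

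For $\delta>0$, define a slab and a cone:
\begin{align*}
\Gamma_\delta &:= \{\, y \in G(\Qbar) \mid \hh(y-\gamma) \le \delta
 \text{ for some } \gamma \in \Gamma' \,\},\\
\mathcal C_\delta &:= \{\, y \in G(\Qbar) \mid
 \hh(y-\gamma) \le \delta(1+\hh(y)) \text{ for some } \gamma \in \Gamma' \,\}.
\end{align*}
A sequence is small in the sense of~\cite{poonen} exactly when $\hh$ tends to
zero along it. So the statement ``Mordell-Lang plus Bogomolov'' reads as
follows.

\begin{theorem}[Poonen, R\'emond]
\label{mlb}
Let $V \subseteq G$ be a closed subvariety. If $V \cap \Gamma_\delta$ is dense
in $V$ for every $\delta>0$, then $V$ is a translate of a sub-semiabelian
variety by a point of $\Gamma'$.
\end{theorem}

\begin{rems}
\hfill
\begin{enumerate}
\item Zhang~\cite{zhangdivision} proved the abelian case independently, and
R\'emond also treated $\mathcal C_\delta$. The case $\Gamma=0$ is the Bogomolov
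conjecture, proved for all $G$ by David and Philippon~\cite{dpsemi}.
\item Ge~\cite{ge} made the abelian case uniform, using~\cite{ggk}.
See~\cite{hly} for uniformity on semiabelian varieties, and~\cite{liu} for
function fields.
\end{enumerate}
\end{rems}

Two kinds of results on families are close to ours. First,
Hultberg~\cite{hultberg} shows, for families satisfying a bigness hypothesis,
that the points of height below $(1-\epsilon)h(X_y)$ on a general fiber $X_y$
lie in a proper closed subset of bounded degree. That subset depends on $y$.

Second, suppose that $G$ is the diagonal torus acting on $\PP^N$ and that
$X_y=y\cdot W$ for a fixed $W$. Heights on $X_y$ are then twisted heights on
$W$. Here Evertse and Ferretti~\cite{ef1,ef2}, following Faltings and
W\"ustholz~\cite{fw}, obtain an exceptional set independent of the size of the
twist. Their threshold is a Chow weight, which corresponds to $h(X_y)$.

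The subspace theorem of Ru and Vojta~\cite{ruvojta} allows arbitrary
parameters, but only of negligible height. For recent work on heights of
rational functions at points of finitely generated groups, in the form of gcd
estimates, see~\cite{gcd} and its references.

\section{Statement of the result}
\label{statement}

\begin{theorem}
\label{main}
Let $X \subseteq G \times \PP^N$ be a closed subvariety, with fibers
$X_y \subseteq \PP^N$. For every $\epsilon>0$ there exists $\delta>0$ such that
neither of the following sets is Zariski dense in $X$:
\begin{itemize}
\item[(a)] the set of $(y,x) \in X(\Qbar)$ with $y \in \Gamma_\delta$ and
$$h(x) \le (1-\epsilon)\,\mu(X_y)-\epsilon;$$
\item[(b)] the set of $(y,x) \in X(\Qbar)$ with $y \in \mathcal C_\delta$ and
$$h(x) \le \mu(X_y)-\epsilon\,(1+\hh(y)).$$
\end{itemize}
\end{theorem}

\begin{rems}
\hfill
\begin{enumerate}
\item We do not assume that $X$ dominates $G$. The fibers may be reducible, and
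then $\mu(X_y)$ is the {\em largest} essential minimum of a component.
\item By noetherian induction, there are $\delta>0$ and finitely many
subvarieties $X_j \subseteq X$ such that every $(y,x) \in X$ with
$y \in \Gamma_\delta$ lies on some $X_j$ with
$h(x)>(1-\epsilon)\mu(X_{j,y})-\epsilon$.
\item The threshold cannot be raised above $\mu(X_y)$, because the points of
height $\le \mu(X_y)+\epsilon$ are dense in each fiber.
\item Nor can it be replaced by $\mu(X_y)-c$, for any constant $c$. Take
$X=\{((u^2,v),(u-1:v))\} \subset \G_m^2 \times \PP^1$, and $y=(4^n,3^m)$ with
$3^m \mid 2^n-1$. The heights of the two points of $X_y$ differ by more than
$m\log 3$.
\item Finite rank is needed. For the same $X$, the points with $u \in \Z$ large
and $v=(u-1)/j$, for $j=1,2,\dots$, show that the theorem fails for the group
$\G_m^2(\Q)$.
\end{enumerate}
\end{rems}

Like the main theorem of~\cite{poonen}, Theorem~\ref{main} reduces
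Theorem~\ref{mlb} to the Bogomolov conjecture.

\begin{proof}[Deduction of Theorem~\ref{mlb}]
If $V$ is a coset, divide by its stabilizer and apply~\cite[Lemma~11]{poonen}
to the resulting point. Suppose that $V$ is not a coset.

We claim that $c:=\inf_y \mu_\Lbar(V-y)$ is positive. If not, then for every
$m$ the closure $V_m$ of $\{(x_2-x_1,\dots,x_m-x_1) \mid x_i \in V\}$ has
essential minimum zero. It contains $0$, so it is a subgroup by~\cite{dpsemi}.
It contains a copy of $V_2$ in each factor, so $V_m=V_2^{m-1}$. Thus
$m\dim V \ge (m-1)\dim V_2$ for all $m$, and $V$ is a coset of $V_2$, a
contradiction.

Let $\iota:G \to \PP^N$ be the immersion given by $\LL$, so that
$|h\circ\iota-\hh| \le c'$ for some $c'$. Let $X$ be the closure of
$\{(y,\iota([q](x-y))) \mid y \in G,\ x \in V\}$. For general $y$ we have
$\mu(X_y) \ge qc-c'$. Now take $x \in V \cap \Gamma_\delta$ and $y=x+\zeta$
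with $\zeta$ torsion. This gives a dense set of points of $X$ with
$y \in \Gamma_\delta$ and with second coordinate of height $\le c'$. For large
$q$ this contradicts~(a) with $\epsilon=1/2$.
\end{proof}

The next consequence uses fibers that vary in moduli.

\begin{cor}
\label{relative}
Let $U$ be a locally closed subvariety of $G$, and let $\mathcal A \to U$ be a
polarized abelian scheme, with fiberwise N\'eron-Tate height
$\hh_{\mathcal A}$. Let $V \subseteq \mathcal A$ be a closed subvariety
dominating $U$, whose geometric generic fiber is not a finite union of cosets.
Then for some $\delta>0$, the set
$$\{\, x \in V_y(\Qbar) \mid y \in U \cap \Gamma_\delta,\
\hh_{\mathcal A}(x) \le \delta \,\}$$
is not Zariski dense in $V$.
\end{cor}

\begin{proof}
We may pass to a finite cover $S$ of an open subset of $U$, replace $V$ by a
component of its pullback, and take images under homomorphisms of abelian
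schemes. Divide by the stabilizer, project to the abelian subscheme generated
by the differences of points of $V$, and apply an isogeny. After shrinking $S$,
each $V_s$ is irreducible of positive dimension, has finite stabilizer, and
generates $\mathcal A_s$. We may also assume that $\mathcal A$ is principally
polarized, with a level structure.

Put $\phi(s)=\max(1,h_\Fal(\mathcal A_s))$. The gap
principle~\cite[Theorem~1.2]{ggk} says that $\hh_{\mathcal A}$ has essential
minimum at least $c\phi(s)$ on $V_s$, with $c>0$ independent of $s$. An
immersion of the universal abelian variety gives a map
$\iota:\mathcal A \to \PP^N$, injective on fibers, with
$|h\circ\iota-\hh_{\mathcal A}| \le c'\phi(s)$ after rescaling
$\hh_{\mathcal A}$. This is the Silverman-Tate estimate together with Faltings'
comparison of heights; see~\cite[Appendix~A and \S8]{dgh}.

Let $X$ be the closure of the image of $V$ under $x \mapsto (y,\iota([q]x))$,
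where $y \in U$ lies below $x$. For general $s$ above $y$ we have
$\mu(X_y) \ge (cq^2-c')\phi(s)$. The points under consideration satisfy
$h(\iota([q]x)) \le q^2\delta+c'\phi(s)$. Take $q$ large and
$\delta \le q^{-2}$, and apply~(a) with $\epsilon=1/2$.
\end{proof}

\begin{rem}
The relative Bogomolov conjecture allows all parameters, but requires $\dim V$
to be less than the relative dimension of $\mathcal A$.
Corollary~\ref{relative} restricts the parameters and has no condition on
dimensions. It says nothing about families of cosets, and it does not prove
that conjecture.
\end{rem}

\section{Ultrapowers}

We treat a sequence of algebraic points as a single point over a larger field,
as in the theory of globally valued fields of Ben Yaacov and Hrushovski
(see~\cite{hultberg}). Fix a nonprincipal ultrafilter on the positive integers.
The words ``almost all $n$'' refer to it, as do $\lim$, $o$ and $O$ applied to
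sequences indexed by $n$. Let $\KK$ be the ultrapower of $\Qbar$; it is
algebraically closed. A point, polynomial or variety over $\KK$ is represented
by a sequence of such objects over $\Qbar$, of bounded degree. It has a given
constructible property if and only if almost all terms do.

Fix real numbers $H_n \ge 1$. Boldface denotes a limit after division by $H_n$.
For example, $\bh(x)=\lim h(x_n)/H_n$ and $\bmu(W)=\lim \mu(W_n)/H_n$.
Arithmetic intersection numbers over $\KK$ are normalized in the same way, and
$\Ebar+c$ then means $(\Ebar_n+cH_n)_n$.

The elements of $\KK$ of height $O(H_n)$ form an algebraically closed subfield.
If $H_n \to \infty$, so do the elements of height $o(H_n)$. We call this last
field $K$. It plays the role of the field of slowly moving targets
in~\cite{ruvojta}. A point $y \in G(\KK)$ lies in $G(K)$ if and only if
$\hh(y_n)=o(H_n)$.

\begin{lemma}
\label{zhanglimit}
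Let $W$ be an effective cycle over $\KK$, and let $\Ebar=(\Ebar_n)$ be
semipositive and ample on it. Suppose that $\bh_\Ebar(x) \ge \psi$ for all
$x \in W(\KK)$. Then $\bh_\Ebar(W) \ge \psi$. If equality holds, the points with
$\bh_\Ebar(x)=\psi$ are dense in $W$.
\end{lemma}

\begin{proof}
The height of $W$ is a weighted mean of the heights of its components, so we
may assume that $W$ is a variety. Choosing nearly lowest points on the $W_n$
shows that $\lim(\inf_x h_{\Ebar_n}(x))/H_n \ge \psi$. Now (A) gives the
inequality, and gives $\bmu_\Ebar(W)=\psi$ in the case of equality. Given a
closed $Z \subsetneq W$, choose $x_n \notin Z_n$ of height at most
$\mu_{\Ebar_n}(W_n)+1/n$.
\end{proof}

\section{Small forms}

In this section we show that the essential minimum is detected by forms whose
degree does not depend on $n$. The group $G$ plays no part.

For a closed set $W \subseteq \PP^N$ over $\KK$, let $I_q(W)$ be the space of
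forms of degree $q$ vanishing on $W$, and let $R_q(W)$ be the quotient of the
space of all such forms by $I_q(W)$. Give forms the Gauss norm at finite places
and the $\ell^1$-norm at infinite places, and give $R_q(W_n)$ the quotient
norms. For nonzero $f \in R_q(W)$, put
$$\ell(f):=-\lim \frac{1}{H_n}\sum_v \log\|f_n\|_v.$$
Then $\ell(fg) \ge \ell(f)+\ell(g)$. By the product formula,
\begin{equation}
\label{liouville}
\ell(f) \le q\,\bh(x) \qquad \text{if } x \in W(\KK) \text{ and } f(x) \ne 0.
\end{equation}
Define $\ell_2$ in the same way with the $\ell^2$-norm. If $J \supset I_q(W)$
is the inverse image of the line $\KK f$, then
\begin{equation}
\label{pluecker}
\ell_2(f)=\bh_2(I_q(W))-\bh_2(J), \qquad
0 \le \ell_2(f)-\ell(f) \le \log\binom{N+q}{N}.
\end{equation}

\begin{lemma}
\label{hilbertsamuel}
Let $W \subseteq \PP^N$ be a variety over $\KK$ with $\bh(W)<\infty$, and let
$\eta>0$. For infinitely many $q$, there is a basis of $R_q(W)$ on which the
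mean of $\ell/q$ is at least $\bh(W)-\eta$.
\end{lemma}

\begin{proof}
First let $W$ be any reduced closed set of pure dimension $d$ and degree
$\Delta$ with $\bh(W)<\infty$. Let $\ch(W)$ be the value of $\bh$ on its Chow
form. Put $g(q,W)=\bh_2(I_q(W)) \ge 0$. This is the normalized Arakelov degree
of $R_q(W)$ for the quotient $\ell^2$-norms. We prove by induction on $d$ that
\begin{equation}
\label{hs}
g(q,W) \ge \frac{q^{d+1}}{(d+1)!}\bigl(\ch(W)-c_d\Delta\log(N+1)\bigr)-O(q^d),
\end{equation}
where $c_d$ depends only on $d$ and the implied constant depends on $W$.

Suppose $W=\{z_1,\dots,z_\Delta\}$. Choose forms $f_i$ of degree $\Delta$ and
of height $O(H_n)$ such that $f_i$ vanishes at $z_j$ exactly for $j \ne i$. The
class of $f_i\,(X_j/z_{i,j})^{q-\Delta}$ in $R_q(W)$ is the same for every $j$
with $z_{i,j} \ne 0$. Using the largest coordinate at each place, we see that
$\ell \ge q\bh(z_i)-O(1)$ on this class. Hadamard's inequality
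gives~\eqref{hs}.

Now let $d \ge 1$, and fix $n$. Write the Chow form $\Theta$ of $W_n$ as a
polynomial in the last $d$ blocks of variables. Its coefficients
$\theta_\alpha$ are forms in the first block $u$, and they have no common
factor. On the graph of $u \mapsto (\theta_\alpha(u))$, let $\Ebar$ and $\Nbar$
be the pullbacks of $\Obar$ from the source and from the target. Since the base
locus has codimension at least $2$,
$$\Ebar^N\Nbar=\sum_v\int\log\max_\alpha|\theta_\alpha|_v
\ge h(\Theta)-\Delta\log(N+1).$$
Here the integral is over the compact torus at infinite places, and is
evaluation at the Gauss point at finite places. Apply (A) and (D) to
$\Nbar+C\Ebar$ for large $C$. Since $h_\Ebar$ vanishes at torsion points, all
torsion points $u$ outside a proper closed set satisfy
$h((\theta_\alpha(u))) \ge h(\Theta)-\Delta\log(N+1)-1$.

By Bertini's theorem we may therefore choose a hyperplane $u$, whose
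coefficients are roots of unity for each $n$, such that $W'=W \cap u$ is
reduced of pure dimension $d-1$ and
$\ch(W') \ge \ch(W)-\Delta\log(N+1)-1$. For large $q$, the sequence
$$0 \to R_{q-1}(W) \xrightarrow{u} R_q(W) \to R_q(W') \to 0$$
is exact. Multiplication by $u$ has norm at most $N+1$ at infinite places and
at most $1$ elsewhere. Hence
$$g(q,W) \ge g(q-1,W)+g(q,W')-\log(N+1)\dim R_{q-1}(W).$$
Summing over $q$ proves~\eqref{hs}.

Apply (E) to the space of Pl\"ucker vectors of the $J$ in~\eqref{pluecker}.
With~\eqref{hs} and (F), this proves the lemma with $\eta$ replaced by
$O_d(\log(N+1))$. Finally, apply this to the $r$-th Veronese image of $W$. Its
height is $r\bh(W)$, and pulling back a form does not increase its norms. The
error becomes $O((\log r)/r)$, which is less than $\eta$ for large $r$.
\end{proof}

The next proof adapts the orthogonality argument of~\cite{bdpp}
and~\cite{ballay}.

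\begin{prop}
\label{smallforms}
If $W \subseteq \PP^N$ is a variety over $\KK$ with $\bh(W)<\infty$, then
$$\bmu(W)=\sup\{\,\ell(f)/q \mid q \ge 1,\ 0 \ne f \in R_q(W)\,\}.$$
\end{prop}

\begin{proof}
Let $\beta$ be the supremum and let $d=\dim W$. By Lemma~\ref{hilbertsamuel},
\eqref{liouville} and (A),
$$\bh(W) \le \beta \le \bmu(W) \le (d+1)\bh(W).$$
So we may assume that $d \ge 1$ and $\beta>0$. Fix $\lambda$ with
$0<\lambda<\beta$.

Given nonzero $f_1,\dots,f_r \in R_q(W)$, let $\phi=(f_1:\dots:f_r)$, and put
$$\Bbar(f_1,\dots,f_r):=\tfrac1q\phi^*\Obar_w,
\qquad w_{v,j}=-\log\|f_j\|_v,$$
on a normal birational model of $W$ on which $\phi$ is a morphism. This bundle
is semipositive and at most $\Obar$, and it increases when further forms are
added. Up to constants $o(H_n)$, which we ignore, it remains nef after we
subtract $\min_j\ell(f_j)/q$. Call it {\em admissible} if
$\ell(f_j) \ge q\lambda$ for all $j$.

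Let $M$ be the supremum of $(\Bbar-\lambda)^{d+1}$ over all admissible $\Bbar$.
It is finite by (D). It is also positive: choose $f$ with
$\ell(f)>\lambda\deg f$, and use the nonzero forms $f^aX_j$ for large $a$.

Let $\Bbar$ be admissible. Put $\Bbar_t=(1-t)\Bbar+t\Obar$ and
$P(t)=(\Bbar_t-\lambda)^{d+1}$. We claim that
\begin{equation}
\label{twobounds}
P(t) \le (d+1)(\beta-\lambda)\BB_t^d \quad\text{and}\quad P(t) \le M
\qquad (0 \le t \le 1).
\end{equation}
By continuity, it suffices to treat rational $t>0$.

We first remove the weights. Since $\ell(f_j) \ge 0$, there are
$\alpha_j,\alpha_j' \in \KK^*$ with
$$\sum_v\bigl|\log\max(|\alpha_j|_v,|\alpha_j'|_v)+\log\|f_j\|_v\bigr|
=o(H_n).$$
Indeed, choose the ratio $\alpha'_j/\alpha_j$ to have $\bh=\ell(f_j)$, and then
find $\alpha_j$ by the $S$-unit theorem and extraction of roots. Use the forms
$\alpha_jf_j$ and $\alpha_j'f_j$ in place of the $f_j$, and take products of
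monomials in these with monomials in the coordinates. Up to a negligible change
of metric, this writes $\Bbar_t$ as $\frac1{q_0}\phi_t^*\Obar$. Here $\phi_t$
is birational onto its image, and is given by forms of degree $q_0$ with
$\sum_v\log^+\|\cdot\|_v=o(H_n)$.

Apply Lemma~\ref{hilbertsamuel} to the image of $\phi_t$, and pull back the
basis. For a sequence of $q \to \infty$, we obtain $(\BB_t^d+o(1))q^d/d!$
independent elements $g_j \in R_q(W)$ such that the numbers
$\lambda_j=\ell(g_j)/q$ satisfy
\begin{equation}
\label{manyforms}
\sum_j(\lambda_j-\lambda) \ge (P(t)-o(1))\frac{q^d}{(d+1)!}.
\end{equation}
Since $\lambda_j \le \beta$, the first bound in~\eqref{twobounds} follows.

For the second, discard the $g_j$ with $\lambda_j<\lambda$; this
preserves~\eqref{manyforms}. Order the others so that
$\lambda_1 \ge \dots \ge \lambda_r \ge \lambda_{r+1}:=\lambda$, and put
$\Ebar_j=\Bbar(g_1,\dots,g_j)$. A fixed flag valuation on $W$ takes $j$
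distinct values on the span of $g_1,\dots,g_j$, all in a cube in $\Z^d$ of side
$O(q)$. Their convex hull thus has volume at least $j-O(q^{d-1})$. It lies in
the Newton-Okounkov body of $q\EE_j$, so $\EE_j^d \ge d!\,j/q^d-O(1/q)$
by~\cite{kk}. By (D),
\begin{align*}
(\Ebar_{j+1}-\lambda_{j+1})^{d+1} &\ge (\Ebar_j-\lambda_{j+1})^{d+1}\\
&=(\Ebar_j-\lambda_j)^{d+1}+(d+1)(\lambda_j-\lambda_{j+1})\EE_j^d,
\end{align*}
where we set $\Ebar_{r+1}=\Ebar_r$. Summing over $j$ gives
$$M \ge (\Ebar_r-\lambda)^{d+1}
\ge \frac{(d+1)!}{q^d}\sum_j(\lambda_j-\lambda)-O(1/q).$$
With~\eqref{manyforms}, this proves~\eqref{twobounds}.

By (D), the coefficients of the polynomial $P$ are bounded independently of
$\Bbar$. Hence $P'(0) \le (M-P(0))/t+O(t)$ for $0<t \le 1$. Choose $\Bbar$ with
$P(0)$ so close to $M$ that $P(0)>0$ and $P'(0) \le P(0)$. By (C)
and~\eqref{twobounds},
\begin{align*}
(\bmu(W)-\lambda)\BB^d &\le (\Bbar-\lambda)^d(\Obar-\lambda)
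=P(0)+\frac{P'(0)}{d+1}\\
&\le 2P(0) \le 2(d+1)(\beta-\lambda)\BB^d.
\end{align*}
In particular $\BB^d>0$. Divide by it, and let $\lambda$ tend to $\beta$.
\end{proof}

\section{A Vojta inequality}

In this section $H_n \to \infty$, and $\gamma=(\gamma_n)$ is a sequence in
$\Gamma$ with $\hh(\gamma_n)=O(H_n)$. We follow the method of
Vojta~\cite{vojta} and Faltings~\cite{faltings}. To obtain the exact constant
we use many points and the law of large numbers, as Roth did. The treatment of
the toric part is modeled on~\cite{fw,ef1}. We need three more known results.

\begin{itemize}
\item[(I)] (Morse inequality~\cite{demailly}.) Let $\EE$ be a line bundle on a
compact complex manifold of dimension $D$, and let $\theta$ be a smooth Chern
form for it. Then $h^0(j\EE) \ge \frac{j^D}{D!}\int\theta^D-o(j^D)$, the
integral being over the set where $\theta$ has at most one negative eigenvalue.
\item[(J)] (Mumford~\cite{mumford}; see~\cite{ef1}.) Let $Y$ be a projective
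variety of dimension $e$ and degree $\Delta$, and let $w$ be a real weight
vector. Let $E_Y(w)$ be the largest weight of a monomial of its Chow form,
divided by $(e+1)\Delta$. As $q \to \infty$, the space $R_q(Y)$ has a basis of
monomials $X^\alpha$ on which the mean of $\alpha\cdot w/q$ is $E_Y(w)+o(1)$.
\item[(K)] (Product theorem~\cite{faltings,evertse}.) Given $m$, $e$ and
$\sigma>0$, there is a $c$ with the following property. Let $Q \ne 0$ be a
polynomial over $\Qbar$ in $m$ blocks of $e$ variables, of degree $\le d_i$ in
the $i$-th block, where $d_i \ge c\,d_{i+1}$. Suppose that $\partial^\nu Q$
vanishes at $(u_1,\dots,u_m)$ whenever $\sum|\nu_i|/d_i \le \sigma$. Then some
$u_i$ is a zero of a polynomial $Q' \ne 0$ of degree $\le c$ with
$d_ih(Q') \le c(d_1+h(Q))$.
\end{itemize}

\begin{prop}
\label{vojta}
Let $C$ be a positive integer, and let $\Ebar=\Dbar+C\Lbar^\gamma$ on
$\Gbar\times\PP^N$. Let $Y \subseteq \Gbar\times\PP^N$ be a variety over $K$ of
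dimension $e \ge 1$.
\begin{enumerate}
\item The number $\bh_\Ebar(Y)$ is finite, and is unchanged when $Y$ is
replaced by a conjugate under $\Aut(K/\Qbar)$.
\item If $p \in Y(\KK)$ is generic over $K$ and has height $O(H_n)$, then
$\bh_\Ebar(p) \ge \bh_\Ebar(Y)$.
\end{enumerate}
\end{prop}

\begin{proof}
{\em Step 1: the height of $Y$.}
Embed $\Gbar\times\PP^N$ by $\OO(1)+C\LL$, using the products of one coordinate
of $\PP^N$ with $C$ of the sections in (H). In the rest of the proof, degrees
and Weil heights refer to this embedding. Let $\Delta=\deg Y$.

A bounded change of metric and the addition of a constant $O(H_n)$ affect
neither assertion. So by (H) we may take
$$\Ebar_n=\Obar_{w_n}+\pi^*\Pbar_n.$$
Here $w_{n,v}=O(H_n)$, and $w_{n,v}=0$ outside a fixed nonempty finite set
$\Sigma$ of places of $k$. Also $\mathcal P_n=\MM^{a_n}-\MM$ with
$a_n=C\pi(\gamma_n)$, and it carries the canonical metric, whose height is
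$-2\langle\cdot,a_n\rangle$. Put $w_v=\lim w_{n,v}/H_n$ and
$a=\lim a_n/\sqrt{H_n} \in A(k)\otimes\R$. Put $E_v=E_Y(w_v)$ and
$E=\sum_vE_v$. These depend only on the set of monomials that occur in the Chow
form.

For a $1$-cycle $Z$ on $A$, the map sending $b$ to the sum in $A$ of the
$0$-cycle $(\MM^b-\MM)\cdot Z$ is an endomorphism of $A$. It depends only on
the algebraic equivalence class of $Z$; see~\cite[\S5.4]{bl}. Let $\Pi$ be
$e/\Delta$ times this endomorphism, for $Z=\pi_*(\OO(1)^{e-1}\cdot Y)$. The
variety $Y$, its conjugates, and almost all $Y_n$ belong to one irreducible
family over $\Qbar$. They have the same $\Pi$ and the same $E_v$.

We expand $\Ebar_n^{e+1}\cdot Y_n$. The Chow form of $Y$ has coefficients in
$K$, so by (F) the term without $\Pbar_n$ is $(e+1)\Delta EH_n+o(H_n)$. The
curvature of $\Pbar_n$ vanishes at every place. So a term containing $\Pbar_n$
equals $-2\langle b,a_n\rangle$, where $b$ is the sum in $A$ of the $0$-cycle
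cut out by the other $e$ factors. If $\Pbar_n$ occurs once, then $b \in A(K)$,
and the term is $o(H_n)$. If it occurs twice, then $b=(\Delta/e)\Pi a_n$. If it
occurs more often, then $b=0$. Therefore
\begin{equation}
\label{heightformula}
\bh_\Ebar(Y)=E-\langle\Pi a,a\rangle.
\end{equation}
This proves~(1).

We will also need the analytic description of $\Pi$. Fix $\Qbar \subset \C$.
Give $\Lie A$ the hermitian form of $\MM$, and give projective space the
Fubini-Study form $\omega$. At a smooth point $z$ of $Y_n$, put
$S(z)=d\pi\circ(d\pi)^*$, where $d\pi:T_zY_n \to \Lie A$. The operators $S(z)$
are bounded independently of $z$ and $n$. Their mean for the probability
measure $\omega^e/\Delta$ is the differential of $\Pi$. Indeed, both operators
have the hermitian form
$\xi \mapsto \frac e\Delta\int_Z\frac i2\,\xi^*\wedge\overline{\xi^*}$, where
$\xi^*$ is the invariant $1$-form dual to $\xi$. In particular $\Pi$ is
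symmetric for the Rosati involution, with eigenvalues $\ge 0$.

\medskip
{\em Step 2: choice of parameters.}
Choose linear forms $l_0,\dots,l_e$ over $\Z$ without a common zero on $Y$. Put
$u_j=l_j/l_0$ for $1 \le j \le e$, and $\xi_j=X_j/l_0$. The minimal polynomial
$P_j(u,\xi) \in K[u,\xi]$ of $\xi_j$ is monic in $\xi$, and its total degree
equals its degree in $\xi$. Since $p$ is generic, the $u_j$ are \'etale
coordinates at $p$, and $\partial_\xi P_j$ does not vanish at $p$. Moreover
$\xi_j(p)=0$ only if $\xi_j=0$ on $Y$. All this holds for almost all
$(Y_n,p_n)$. Choose $\rho_n \ge 1$ with $h(P_{j,n}) \le \rho_n=o(H_n)$.

Fix a rational $\eta>0$ and put $\Phi=(\Pi+\eta)^{-1}$. There are an integer
$\kappa \ge 1$ and a symmetric very ample bundle $\NN$ on $A$ whose class
corresponds to $\kappa\Phi$. Its N\'eron-Tate height is
$\kappa\langle\Phi\,\cdot,\cdot\rangle$. Let $t_0,\dots,t_r$ be a basis of its
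sections.

Let $m$ be large. Below, $c$ denotes constants that may depend on $\eta$, but
not on $m$ or on later choices. The constants $c_m$ may also depend on $m$.
Choose indices $n_1,\dots,n_m$ one after another, each from a suitable set in
the ultrafilter. Abbreviate $Y_{n_i}$ to $Y_i$, and similarly for
$p_i,H_i,\rho_i$. We can arrange that
$$\fbox{$H_{i+1}/H_i$ and $H_i/\rho_i$ are as large as we wish in terms of $m$.}$$
Next choose positive integers $b_i$ and a real number $T$ such that
$$\fbox{$d_i:=\kappa m b_i^2$ satisfies $|d_iH_i/T-1| \le 1/m$.}$$
Finally, multiply all the $b_i$ by one sufficiently large integer, and $T$ by
its square.

Let $\mathbf Y=\prod Y_i$ and $R=\bigotimes R_{d_i}(Y_i)$. Define
$s:\mathbf Y \to A$ by $s(z)=\sum b_i\pi(z_i)$.

\medskip
{\em Step 3: counting sections.}
On a desingularization $\widetilde{\mathbf Y}$, consider the bundle
$\OO(d_1,\dots,d_m)-s^*\NN$. It has the Chern form
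$\theta=\Omega-s^*\omega_\NN$, where $\Omega=\sum d_i\omega_i$ and $\omega_\NN$
is translation-invariant. At a smooth point $z$ of $\mathbf Y$, the nonzero
eigenvalues of $s^*\omega_\NN$ relative to $\Omega$ are those of
$$\kappa\Phi\sum_i\frac{b_i^2}{d_i}S(z_i)=\Phi\cdot\frac1m\sum_iS(z_i).$$
Hence $\theta^{em}=\det\bigl(1-\Phi\cdot\frac1m\sum S(z_i)\bigr)\Omega^{em}$.

For the probability measure proportional to $\Omega^{em}$, the $S(z_i)$ are
independent and uniformly bounded, with mean $\Pi$. The eigenvalues of
$\Phi\Pi$ lie in $[0,1)$; put $c_0=\det(1-\Phi\Pi)>0$. By Chebyshev's
inequality, outside a set of measure at most $c/m$ the form $\theta$ is
positive and the determinant exceeds $3c_0/4$. The determinant is bounded by
$c$ everywhere. Also $\dim R \sim \int\Omega^{em}/(em)!$ as the $b_i$ are
scaled up. So for large $m$, (I) gives
$$h^0\bigl(\widetilde{\mathbf Y},\OO(d_1,\dots,d_m)-s^*\NN\bigr)
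\ge \tfrac12c_0\dim R.$$

For each $v \in \Sigma$, choose monomial bases of the $R_{d_i}(Y_i)$ by applying
(J) to $w_v$. Their products form a basis of $R$. Call one of these products,
with exponents $\alpha_1,\dots,\alpha_m$, {\em $v$-good} if
$$\sum_i\alpha_i\cdot w_v/d_i \ge m(E_v-\eta).$$
By Chebyshev's inequality again, the span $U_v$ of the $v$-good monomials has
codimension at most $(c/m)\dim R$ in $R$. The same bound holds for its
codimension in $H^0(\widetilde{\mathbf Y},\OO(d_1,\dots,d_m))$, because this
space contains $R$ and has asymptotically the same dimension.

Hence, for large $m$, the sections $\varphi$ such that
$\varphi\, s^*t_j \in U_v$ for all $j$ and all $v \in \Sigma$ form a space of
dimension at least $\frac14c_0\dim R$.

\medskip
{\em Step 4: a section of small height.}
Take as unknowns the coefficients of polynomials $F_{j,v}$, for $0 \le j \le r$
and $v \in \Sigma$, where $F_{j,v}$ is a combination of $v$-good monomials.
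Impose the linear equations
$$F_{j,v}(z)\,t_{j'}(s(z))=F_{j',v'}(z)\,t_j(s(z))
\qquad (z \in \mathbf Y).$$
There are at most $c\dim R$ unknowns. By Step~3, the space of solutions has
dimension at least $\frac14c_0\dim R$.

It suffices to impose the equations on a dense set of $z$. Take those whose
$u$-coordinates are roots of unity. Then $h(z_i) \le c\rho_i$, and
$h(t(s(z))) \le cm\sum b_i^2\rho_i$ by Cauchy-Schwarz. So each equation has
height at most $c\sum d_i\rho_i$. By (E), there is a nonzero solution
$\mathbf F=(F_{j,v})$ with
$$\fbox{$h(\mathbf F) \le c\sum d_i\rho_i$.}$$

Let $\mathbf p=(p_1,\dots,p_m)$, and renumber so that
$t_0(s(\mathbf p)) \ne 0$. The equations show that the function
$F_j:=F_{j,v}(\xi)$ on $\mathbf Y$ is independent of $v$, and that
$F_j=F_0\cdot s^*(t_j/t_0)$. The $v$-good monomials are independent on
$\mathbf Y$, so $F_0 \ne 0$.

\medskip
{\em Step 5: a nonvanishing derivative.}
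Let $Q$ be the norm of $F_0$ for the finite map of degree $\Delta^m$ given by
the $u$-coordinates. It is a nonzero polynomial. The equations $P_j=0$ bound
the $\xi_j$ linearly in terms of $u$ at every place. Letting $u$ tend to
infinity shows that $Q$ has degree at most $\Delta^md_i$ in the $i$-th block.
Bounding $Q$ on the unit polydiscs shows that $h(Q) \le c_m\sum d_i\rho_i$.

The quotient $Q/F_0$ is integral over $\Qbar[u]$, so it is regular at the
smooth point $\mathbf p$. Let $\partial^\nu$ denote divided derivatives with
respect to the $u$-coordinates. Suppose that $\partial^\nu F_0(\mathbf p)=0$
whenever $\sum|\nu_i|/d_i \le 1$. Then the same is true of $Q$. By (K), some
$u(p_i)$ is a zero of a polynomial $Q' \ne 0$ with
\begin{equation}
\label{smallrelation}
\deg Q' \le c_m, \qquad h(Q') \le c_mH_i\sum_j\rho_j/H_j.
\end{equation}

But the coordinates of $u(p)$ are algebraically independent over $K$. Hence
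there is an $\epsilon_m>0$ such that, for almost all $n$, no nonzero polynomial
of degree $\le c_m$ and height $\le \epsilon_mH_n$ vanishes at $u(p_n)$. For
otherwise such polynomials of nearly minimal height would define a relation
over $K$. We may require the $n_i$ to be among these $n$, and to satisfy
$c_m\sum\rho_j/H_j<\epsilon_m$. Then~\eqref{smallrelation} is impossible.

So there is a $\nu$ with $\partial^\nu F_0(\mathbf p) \ne 0$ and
\fbox{$\sum|\nu_i|/d_i \le 1$}. Choose one for which this sum is minimal. By
Leibniz's rule, the vector $(\partial^\nu F_j(\mathbf p))_j$ represents the
projective point $t(s(\mathbf p))$.

\medskip
{\em Step 6: the height of that point.}
Apply the implicit function theorem to the $P_j$ at each place (Eisenstein's
theorem). After dividing by the nonzero numbers $\xi_j(p_i)$, which have height
at most $cH_i$, we obtain numbers $r_{i,v} \ge 1$ with
$$|\partial^\beta\xi_j(p_i)|_v \le |\xi_j(p_i)|_v\,r_{i,v}^{|\beta|}
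\quad\text{for all $j$ and $\beta$}, \qquad \sum_v\log r_{i,v} \le cH_i.$$
So a monomial $\xi^\alpha$ of degree $d_i$ satisfies
$$|\partial^{\nu_i}\xi^\alpha(p_i)|_v \le r_{i,v}^{|\nu_i|}\,
e^{-H_i\alpha\cdot w_v}
\Bigl(\max_j|\xi_j(p_i)|_v\,e^{H_iw_{v,j}}\Bigr)^{d_i},$$
with an additional factor $c^{d_i}$ at infinite places.

At the places above $v \in \Sigma$, estimate $\partial^\nu F_j(\mathbf p)$ using
the polynomial $F_{j,v}$. Each of its monomials has
$\sum_iH_i\alpha_i\cdot w_v \ge mT(E_v-\eta)-cT$. At the other places use any
one of the $F_{j,v}$. We have $\sum|\nu_i|H_i \le 2T$, and we may assume
$\sum d_i\rho_i \le T$. Summing over all places therefore gives
$$h(t(s(\mathbf p))) \le T\sum_i\frac{h_{H_iw}(p_i)}{H_i}
-mT(E-\eta\,\#\Sigma)+cT.$$

On the other hand, the vectors $\beta_i=\pi(p_i)/\sqrt{H_i}$ in
$A(\Qbar)\otimes\R$ are bounded. Let $\bar\beta$ be their mean. Then
$s(\mathbf p)=\sqrt{mT/\kappa}\,(\bar\beta+O(1/m))$, so
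\begin{align*}
h(t(s(\mathbf p))) &\ge mT\langle\Phi\bar\beta,\bar\beta\rangle-cT\\
&\ge mT\bigl(2\langle\bar\beta,a\rangle-\langle(\Pi+\eta)a,a\rangle\bigr)-cT.
\end{align*}
Comparing the two bounds, we find
$$\frac1m\sum_i\Bigl(\frac{h_{H_iw}(p_i)}{H_i}-2\langle\beta_i,a\rangle\Bigr)
\ge E-\langle\Pi a,a\rangle-\eta(\#\Sigma+\langle a,a\rangle)-\frac cm.$$
The $n_i$ can be chosen so that each summand on the left is within $\eta$ of
$\bh_\Ebar(p)$. Let $m \to \infty$, and then let $\eta \to 0$.
By~\eqref{heightformula}, this proves~(2).
\end{proof}

\section{Lowest points}

In this section $y=(y_n) \in G(\KK)$ and $H_n=1+\hh(y_n)$. We assume that there
are $\gamma_n \in \Gamma'$ with $\hh(y_n-\gamma_n)=o(H_n)$. Let
$F=\Qbar(y) \subseteq \KK$.

Every point of $\Gamma'$ is within bounded height of a point of $\Gamma$. So
when $H_n \to \infty$ we take $\gamma_n \in \Gamma$, and then
$y-\gamma \in G(K)$.

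\begin{lemma}
\label{coset}
Suppose that $H_n \to \infty$. Let $B$ be the Zariski closure of $y$ in $\Gbar$
over $K$. Then $\bh_{\Lbar^\gamma}(B)=0$, and $B \cap G=y+G_1$ for a nonzero
sub-semiabelian variety $G_1$ defined over $\Qbar$.
\end{lemma}

\begin{proof}
We have $\dim B \ge 1$, since $y \notin G(K)$. By (G),
$\bh_{\Lbar^\gamma} \ge 0$ on $\Gbar(\KK)$. Proposition~\ref{vojta} with $N=0$
gives $\bh_{\Lbar^\gamma}(B) \le \bh_{\Lbar^\gamma}(y)=0$. By
Lemma~\ref{zhanglimit}, equality holds and the points of $G(K)$ are dense in
$B-\gamma$. So $B-\gamma$ is defined over $K$.

The set $\{g \in G \mid B-g=B-\gamma\}$ is then defined over $K$. So is its
component $\gamma+G_1$, where $G_1$ is the connected stabilizer of $B$. Like
every sub-semiabelian variety, $G_1$ is defined over $\Qbar$. Thus $y+G_1$ is
defined over $K$, so it contains $B \cap G$. The other inclusion is clear.
\end{proof}

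\begin{prop}
\label{lowest}
Let $Z \subseteq \PP^N$ be a nonempty closed set defined over $F$. Then $\bh_2$
attains a finite minimum on $Z(\KK)$, and the Zariski closure $Z_0$ of the set
of points attaining it is defined over $F$.
\end{prop}

\begin{proof}
Choosing nearly lowest points on the $Z_n$ shows that the minimum is attained.
It is finite because $Z$ has a point over $\Fbar$. Call the points attaining it
{\em lowest}. Choose a closed set $\mathcal Z \subseteq \Gbar\times\PP^N$ over
$\Qbar$ whose fiber at $y$ is $Z$.

\medskip
{\em Case 1: $H_n \to \infty$.}
Let $B$ and $G_1$ be as in Lemma~\ref{coset}. Put $b=\dim B$ and
$\Delta=\LL^b\cdot B$. The variety $B$ is defined over the field
$K_0 \subseteq K \cap F$ generated over $\Qbar$ by the image of $y$ in $G/G_1$.

Consider the varieties $Y \subseteq \mathcal Z$ over $K$ that map onto $B$. If
$\dim Y=b+r$, put
$$\Psi(Y):=\frac{(\Lbar^\gamma)^b\,\Dbar^{r+1}\cdot Y}
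{(r+1)\,\LL^b\,\DD^r\cdot Y}.$$
We have $(\Lbar^\gamma)^{b+1}\cdot B=0$. So the projection formula and the
binomial theorem give
$$\Psi(Y)=\lim_{C\to\infty}\bh_{\Dbar+C\Lbar^\gamma}(Y).$$
Proposition~\ref{vojta} now has two consequences.
\begin{itemize}
\item[(i)] $\Psi$ is invariant under $\Aut(K/K_0)$.
\item[(ii)] Let $y' \in y+G_1(K)$; it is generic in $B$ over $K$, and
$\bh_{\Lbar^\gamma}(y')=0$. If $(y',x) \in \mathcal Z(\KK)$ has closure $Y$
over $K$, then $\bh_2(x) \ge \Psi(Y)$.
\end{itemize}
Let $\psi=\inf_Y\Psi(Y) \ge 0$. By (ii) and Lemma~\ref{zhanglimit}, we have
$\bh_\Dbar(Y_{y'}) \ge \psi$ for all $Y$ and all $y' \in y+G_1(K)$.

Fix $Y$. Cut $B-\gamma$ successively by $b$ general hyperplanes over $K$
through the point $y-\gamma$. The intersection misses the boundary, and
consists of points $y_j-\gamma$ for $1 \le j \le \Delta$, with $y_1=y$ and
$y_j \in y+G_1(K)$. The hyperplanes give sections of $\Lbar^\gamma$ with
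$\sum_v\log\|\cdot\|_{v,\sup} \le o(H_n)$. The only base point of this linear
system on $B$ is $y$, and $Y \to B$ is flat above each $y_j$. So general
choices meet properly on $Y$, in the cycle $\sum_jY_{y_j}$. All the metrics are
semipositive, so the induction formula for intersection numbers gives
$$\sum_j\Dbar^{r+1}\cdot Y_{y_j} \le (\Lbar^\gamma)^b\,\Dbar^{r+1}\cdot Y.$$
The $Y_{y_j}$ have equal degrees. Hence the mean of the $\bh_\Dbar(Y_{y_j})$ is
at most $\Psi(Y)$. Each of them is at least $\psi$, so
\begin{equation}
\label{squeeze}
0 \le \bh_\Dbar(Y_y)-\psi \le \Delta\,(\Psi(Y)-\psi).
\end{equation}

Since $\Delta$ is independent of $Y$, it follows from (ii), \eqref{squeeze} and
Lemma~\ref{zhanglimit} that the minimum of $\bh_2$ on $Z(\KK)$ is $\psi$.
By (ii), every lowest point lies in $Y_y$ for some $Y$ with $\Psi(Y)=\psi$.
Conversely, for every such $Y$ the lowest points are dense in $Y_y$,
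by~\eqref{squeeze} and Lemma~\ref{zhanglimit}.

Let $Y^*$ be the closure of the union of these $Y$. Since $y$ is generic in
$B$, the fiber of $Y^*$ at $y$ is $Z_0$. By (i), $Y^*$ is defined over $K_0$.
Hence $Z_0$ is defined over $K_0(y)=F$.

\medskip
{\em Case 2: $H_n$ is bounded.}
This case is an equidistribution argument, and the intersection numbers in it
are taken over $\Qbar$. As in~\cite{kuhne}, we rescale the toric and abelian
parts differently, to compensate for the failure of $\Lbar$ to be nef.

Let $x$ be a lowest point, and let $Y \subseteq \mathcal Z$ be the closure of
$(y,x)$ over $\Qbar$. We will show that
\begin{equation}
\label{boundedcase}
\lim h_\Dbar(Y_{y_n}) \le \lim h_2(x_n).
\end{equation}
Then the lowest points are dense in $Y_y$, by Lemma~\ref{zhanglimit}. So $Z_0$
is the closure of a union of closed sets defined over $F$, and we are done.

Let $B$ be the image of $Y$ in $\Gbar$, let $b=\dim B$, and let $r$ and
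$\Delta$ be the dimension and degree of $Y_y$. If $b=0$,
then~\eqref{boundedcase} follows from (A), so assume $b \ge 1$. Choose a normal
birational model $B' \to B$ over which the strict transform of $Y$ is flat. Let
$\Lambar$ be the Deligne pairing of $r+1$ copies of $\Dbar$, divided by
$(r+1)\Delta$. By~\cite[Chapter~4]{yuanzhang}, it is nef on $B'$, and
$h_\Lambar(y_n)=h_\Dbar(Y_{y_n})$ for almost all $n$. Moreover
$$(r+1)\Delta\,\Nbar^b\Lambar=\Nbar^b\,\Dbar^{r+1}\cdot Y$$
for every nef $\Nbar$ on $B$.

The vectors $(\pi(\gamma_n),(\lambda_v(\gamma_n))_v)$ are bounded in a
finite-dimensional real vector space, so they converge. Given a large integer
$C$, we can therefore find $g \in \Gamma'$ with $\lim\hh(y_n-g) \le C^{-4}$.
Put
$$\Nbar=C\Lbar^g+C^3\Lbar_1^g+c^2/C, \qquad \nu=\NN^b\cdot B.$$
Then $\Nbar$ is nef by (G), and $\lim h_\Nbar(y_n)=O(1/C)$. Since $\NN-C\LL$ is
nef, $\NN^j\LL^{b-j}\cdot B \le \nu/C$ for $j<b$. Every subvariety of $B$ is a
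component of a complete intersection. So any fixed cycle on $B$ of dimension
less than $b$ has $\NN$-degree $O(\nu/C)$. In particular
$$(\DD+\NN)^{b+r}\cdot Y=\binom{b+r}{b}\Delta\nu\,(1+O(1/C)),
\qquad \NN^{b-1}\Lambda=O(\nu/C).$$

Apply (A) to $\Dbar+\Nbar$ on $Y$. All terms of $(\Dbar+\Nbar)^{b+r+1}$ are
$\ge 0$, and we keep only the one with $b$ factors $\Nbar$. Since $(y,x)$ is
generic in $Y$, we get
$$\lim h_2(x_n)+O(1/C) \ge (1-O(1/C))\,\Nbar^b\Lambar/\nu.$$
Next apply (B) to $\Nbar+t$ and $\Lambar$ on $B'$, with $t>0$. Its hypothesis
holds as soon as $t(\nu-b\,\NN^{b-1}\Lambda)>\Nbar^b\Lambar$. Therefore
$$\lim h_\Lambar(y_n) \le O(1/C)+(1+O(1/C))\,\Nbar^b\Lambar/\nu.$$
Combining these inequalities and letting $C \to \infty$
proves~\eqref{boundedcase}.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We first prove the following assertion. Let $(y,x) \in X(\KK)$ be generic over
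$\Qbar$, with $y_n \in \mathcal C_{1/n}$, and put $H_n=1+\hh(y_n)$. Then
\begin{equation}
\label{final}
\bh(x) \ge \bmu(X_y).
\end{equation}

The results of the previous section apply to $y$. The components
$W_1,\dots,W_s$ of $X_y$ are defined over $\Fbar$ and are conjugate over $F$.
In particular $\bh(W_i)<\infty$. Number them so that \fbox{$x \in W_1$}. Then
$x$ is generic in $W_1$ over $\Fbar$.

Suppose that~\eqref{final} fails, so that $\bmu(W_j)>\bh(x)$ for some $j$. By
Proposition~\ref{smallforms}, there is a nonzero $f \in R_q(W_j)$ with
$\ell(f)>q\bh(x)$. After replacing $f$ by a high power, we may assume that the
spaces $I_i:=I_q(W_i)$ are distinct, and that
$$\fbox{$\ell(f)>q\,\bh(x)+\log\binom{N+q}{N}$.}$$

The Pl\"ucker points of the $I_i$ form a single Galois orbit over $F$. By
Proposition~\ref{lowest}, they are all lowest in this orbit. Thus
\fbox{$\bh_2(I_i)$ is independent of $i$}.

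Let $Z$ be the set of pairs $(I_i,J)$ such that $J$ is a space of forms of
degree $q$ containing $I_i$ with codimension one. Embed it by the Pl\"ucker and
Segre maps. It is a closed set defined over $F$, and it is the disjoint union
of the spaces of lines in the $R_q(W_i)$. By~\eqref{pluecker}, the line spanned
by $g \in R_q(W_i)$ has height $2\bh_2(I_i)-\ell_2(g)$. So the lowest points of
$Z$ are those that maximize $\ell_2$.

By Proposition~\ref{lowest}, their closure $Z_0$ is defined over $F$. Hence the
part of $Z_0$ above $I_1$ is nonempty and has a point over $\Fbar$. That point
is a nonzero element of $R_q(W_1)$ defined over $\Fbar$, so it does not vanish
at $x$. Nonvanishing at $x$ is an open condition, and the lowest points are
dense in $Z_0$. So there is a $g \in R_q(W_1)$ with $g(x) \ne 0$ and
$\ell_2(g) \ge \ell_2(f)$. By~\eqref{pluecker}, $\ell(g)>q\bh(x)$. This
contradicts~\eqref{liouville}, and proves~\eqref{final}.

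Now suppose that (b) is false for some $\epsilon$. There are only countably
many proper closed subsets of $X$ over $\Qbar$. So we can choose $(y_n,x_n)$ in
the set~(b) for $\delta=1/n$, avoiding the first $n$ of them. Then $(y,x)$ is
generic and $\bh(x) \le \bmu(X_y)-\epsilon$, contrary to~\eqref{final}.

We prove (a) by induction on $\dim G$. If it is false, we find in the same way
a generic $(y,x)$ with $y_n \in \Gamma_{1/n}$ and
$$h(x_n) \le \mu(X_{y_n})-\epsilon\,(1+\mu(X_{y_n})).$$
By~\eqref{final}, we must have $1+\mu(X_{y_n})=o(H_n)$. Hence $H_n \to \infty$
and \fbox{$x \in \PP^N(K)$}.

The closed set $\{y' \in G \mid (y',x) \in X\}$ is therefore defined over $K$.
It contains $y$, so by Lemma~\ref{coset} it contains $y+G_1$, where
$G_1 \ne 0$. Since $(y,x)$ is generic in $X$, it follows that $X$ is stable
under $G_1$. Thus $X$ is the inverse image of a closed subvariety of
$(G/G_1)\times\PP^N$ with the same fibers.

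The map $G \to G/G_1$ takes small points to small points, and takes $\Gamma'$
into the division group of the image of $\Gamma$. So the images of the
$(y_n,x_n)$ violate~(a) for $G/G_1$, contrary to the inductive hypothesis. This
proves Theorem~\ref{main}.

\end{document}
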